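\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{reductionRule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Del}{\textsc{Prison-free Edge Deletion}}
\newcommand{\Edit}{\textsc{Prison-free Edge Editing}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP/poly}}}
\newcommand{\tO}{\widetilde O}
\newcommand{\oZ}{\overline Z}

\title{The Optimal Kernel Exponent for Prison-Free Edge Deletion\\
and Incompressibility of Prison-Free Edge Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{prison} is the graph obtained from $K_5$ by removing two edges with a common end. \Del{} asks whether at most $k$ edge deletions can leave a given graph without an induced prison. Bel Houari-Durand, Eiben and Wahlstr\"om found a kernel with $O(k^{65})$ vertices for this problem. Tian, Pan and Xiao recently placed the best exponent for the number of vertices between $3/2$ and $5/2$. We show that this exponent is $2$, and that the exponent for the number of bits is $4$. There is a kernel with $k^{2+o(1)}$ vertices and $k^4\log^{O(1)}k$ edges, and unless \collapse{} there is no compression into $O(k^{4-\varepsilon})$ bits for any $\varepsilon>0$. Under the same assumption, \Edit{} has no polynomial kernel, which answers a question left open in both papers.
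\end{abstract}

\section{Introduction}

For a fixed graph $H$, the input to \textsc{$H$-free Edge Deletion} is a graph $G$ and an integer $k$, and the goal is to remove at most $k$ edges so that no induced copy of $H$ remains. In the \textsc{Completion} variant edges are added instead, and the \textsc{Editing} variant allows both operations. All three problems are fixed-parameter tractable~\cite{Cai}, but they differ widely in how far they can be preprocessed. A \emph{compression} is a polynomial-time reduction to some fixed language whose output length is bounded in terms of $k$. It is a \emph{kernel} if the output is an instance of the same problem. The output parameter is allowed to exceed $k$.

Kratsch and Wahlstr\"om~\cite{KW} gave the first $H$ for which polynomial kernels do not exist unless \collapse, and Cai and Cai~\cite{CC} extended this to large families of graphs. Marx and Sandeep~\cite{MS} conjectured that, from five vertices on, deletion has a polynomial kernel only if $H$ is complete or has at most one edge. Bel Houari-Durand, Eiben and Wahlstr\"om~\cite{BEW} disproved the conjecture with the \emph{prison}, a $4$-clique together with a vertex that has exactly two neighbours in it. They obtained a kernel with $O(k^{65})$ vertices for deletion, ruled out a polynomial kernel for completion, and asked about editing.

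The best previous bounds are due to Tian, Pan and Xiao~\cite{TPX}. Their kernel for \Del{} has $O(k^{5/2}\sqrt{\log k})$ vertices, and thus $O(k^5\log k)$ bits. They also exclude kernels with $o(k^{3/2}\log\log k/\log k)$ vertices unless $\mathrm{NP}=\mathrm{coNP}$. They list editing as open.

\subsection{Our results}

We move both bounds for deletion until the exponents meet, and we settle editing. Our lower bounds use the assumption $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.

\paragraph{Lower bounds.}

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Unless \collapse, \Del{} has no compression into $O(k^{4-\varepsilon})$ bits, and hence no kernel with $O(k^{2-\varepsilon})$ vertices.
\end{theorem}

The proof writes $t^4$ formulas into the adjacency matrix of a graph and forces a solution of size about $t$ to look up one of them. Lookups of this general kind also underlie the lower bounds in~\cite{DM,TPX}. The difficulty is to force the choice of one expensive option out of $t$, while each rejected option costs very little. We use binary selection trees, as in~\cite{KW,CC,BEW}, built from a new gadget that we call a switch. For editing, the rejected options can be made free, which gives the following.

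\begin{theorem}\label{thm:edit}
Unless \collapse, \Edit{} has no polynomial compression.
\end{theorem}

\paragraph{Kernel for prison-free deletion.}

\begin{theorem}\label{thm:kernel}
\Del{} has a compression into $O(k^4\log k)$ bits. It also has a kernel with $k^{2+o(1)}$ vertices and $k^4\log^{O(1)}k$ edges.
\end{theorem}

We follow the general plan of~\cite{TPX}. One finds $O(k)$ edges that meet every prison, stores a table from which a proposed solution can be verified, and encodes the verification as a new instance. As in that paper, the prisons of the input are checked separately from those created by deletions.

The new part is the table. It names $O(k^4)$ vertices, so we cannot afford to record how each of them is attached even to a fixed set of $k$ vertices. We cover the large dense parts of the graph by $O(k^2)$ nearly complete multipartite \emph{patches}, and record a vertex in a patch only if it is marked for that patch. The verifier can therefore overlook deletions and accept a set that is not a solution. The main step is to prove that every accepted set \emph{contains} a solution.

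\paragraph{Structure of the paper.}
Section~\ref{sec:structure} collects the structural facts. Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:edit}, and Section~\ref{sec:kernel} proves Theorem~\ref{thm:kernel}. Section~\ref{sec:conc} lists open questions.

\section{Islands in prison-free graphs}\label{sec:structure}

A \emph{prison of $G$} is an induced copy of the prison, often identified with its vertex set. For an edge $\rho$, let $N(\rho)$ be the set of common neighbours of its ends. We say that these vertices \emph{see} $\rho$. A prison is the same as an edge $\rho$ together with an induced $\overline{P_3}$ in $N(\rho)$. A graph is complete multipartite if and only if it has no induced $\overline{P_3}$, so such graphs are prison-free.

The prison, $K_5-e$ and $K_5$ are \emph{triangle-connected}: any two edges are linked by a sequence of triangles in which consecutive triangles share an edge.

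\begin{definition}
An \emph{island} is a vertex set $B$ that induces a complete multipartite graph with at least four classes, such that no vertex outside $B$ sees an edge inside $B$.
\end{definition}

Lemma~\ref{lem:attach}(b) and Lemma~\ref{lem:island}(a) below are the structure theorem of~\cite{BEW}. We include the proof because we also need its first step.

\begin{lemma}\label{lem:attach}
Let $J$ be a complete multipartite graph with at least four classes, and let $e$ be a further vertex that sees an edge of $J$.
\begin{enumerate}
\item[(a)] If no $4$-clique of $J$ contains exactly two neighbours of $e$, then the non-neighbours of $e$ lie in one class.
\item[(b)] If $J+e$ is prison-free, then it is complete multipartite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some $4$-clique contains at least two neighbours of $e$. If $e$ has non-neighbours in two classes, then some $4$-clique contains at most two. We can pass from one to the other through $4$-cliques by exchanging one vertex at a time, and some clique on the way contains exactly two.

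(b) By (a), the non-neighbours lie in one class. If this class contains a neighbour $c$ and a non-neighbour $c'$, then $e,c,c'$ and two vertices from two other classes form a prison.
\end{proof}

\begin{lemma}\label{lem:island}
\begin{enumerate}
\item[(a)] In a prison-free graph, every $4$-clique lies in an island.
\item[(b)] If a complete multipartite subgraph with at least three classes, not necessarily induced, shares an edge with an island, then it lies in that island. In particular, distinct islands are edge-disjoint.
\item[(c)] No prison shares an edge with an island.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend the clique to a maximal complete multipartite set and apply Lemma~\ref{lem:attach}(b). For (b), the shared edge lies in a triangle of the subgraph. This triangle lies in the island, and every other vertex of the subgraph sees one of its edges. For (c), triangle-connectivity would put the whole prison inside the island.
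\end{proof}

\section{Lower bounds for deletion and editing}\label{sec:lower}

We use the following criteria~\cite{BJK,DvM}. Suppose that $q$ instances of an NP-hard language, each of length at most $s$, can be combined in polynomial time into one instance of a parameterized problem that is positive if and only if some input is positive. Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. If the new parameter is at most $(s+\log q)^{O(1)}$, then the problem has no polynomial compression. If it is at most $q^{1/d+o(1)}s^{O(1)}$, then the problem has no compression into $O(k^{d-\varepsilon})$ bits.

Both proofs go through the same intermediate problem.

\begin{definition}
A \emph{menu instance} consists of a graph $H$, a budget $\ell$, and $m$ \emph{menus}. Each menu is a non-empty list of at most $T$ \emph{options}, and each option is the edge set of an induced star of $H$ with a designated centre. A \emph{solution} is a set $F\subseteq E(H)$ with $|F|\le\ell$ that contains an option from every menu and leaves $H-F$ prison-free.
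\end{definition}

\subsection{Switches and selection trees}

Let $\sigma,\kappa,k$ be positive integers with $\sigma\kappa>k$. A \emph{switch} consists of
\begin{itemize}
\item a complete $5$-partite graph whose classes are $\{y\}$, a set $A$ of size $\sigma$, a set $R$ of size $\kappa$, and two \emph{guard} classes of size $2k+1$;
\item $2k+1$ \emph{watchers} with neighbourhood $A$, and $2k+1$ watchers with neighbourhood $R$.
\end{itemize}
Fix $a\in A$ and $r\in R$. The \emph{terminals} of the switch are $(y,a,r)$, and only terminals are identified with other vertices. The switch is \emph{on} if $y$ is adjacent to all of $A$ and none of $R$. It is \emph{off} if $y$ is adjacent to all of $R$ and none of $A$. As built, it is neither. To add a \emph{rigid edge} $pq$ means to add a switch with terminals $(y,p,q)$, where $y$ is new.

Given a menu instance, we extend $H$ to a graph $G$. Put $h=\lceil\log_2T\rceil$ and $g=h+2$, and repeat options until every menu has $2^h$ of them. For each menu, take a complete binary tree of depth $h$ and extend each leaf by a path of two more nodes. The resulting leaves have depth $g$ and correspond to the options. Working downwards, we give each node $x$ an edge $p_xq_x$.
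\begin{enumerate}
\item The root gets a rigid edge on two new vertices.
\item Let $x$ be a non-leaf node. If its child is a leaf, let $y_x$ be the centre of that leaf's option. Otherwise let $y_x$ be new. The first child $x'$ gets a switch with terminals $(y_x,a,p_x)$, where $a$ is new, and we put $p_{x'}=y_x$ and $q_{x'}=a$. A second child is treated in the same way, with $q_x$ in place of $p_x$. If there is no second child, we add a rigid edge $y_xq_x$.
\item For each leaf $x$ and each edge $p_xd$ of its option, add a rigid edge $q_xd$.
\end{enumerate}
The switches given to non-root nodes are the \emph{node switches}. The \emph{control triangles} are the triangles $p_xq_xy_x$ from step~2 and $p_xq_xd$ from step~3. The graph $H$ and the switches are induced subgraphs of $G$ and partition its edges. Let $G^-$ be obtained from $G$ by turning every switch off.

\begin{lemma}\label{lem:complete}
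Let $F$ be a solution of the menu instance, and choose in each tree a leaf whose option lies in $F$. Delete $F$ from $G$, turn on the node switches on the paths to the chosen leaves, and turn off the other node switches. The result is prison-free, whether the switches of the rigid edges are left intact or turned off.
\end{lemma}

\begin{proof}
We first show that every triangle of $G$ lies in $H$, lies in a switch, or is a control triangle. Non-terminal vertices of a switch, and the terminal $y$ of a rigid edge, have all their neighbours in their own switch. Call the other vertices outside $H$ \emph{tree vertices}. The earlier tree neighbours of a new $y_x$ are $p_x$ and $q_x$, and those of a new terminal $a$ are terminals of its switch. This accounts for the triangles on three tree vertices.

The tree vertices with neighbours in $H$ form paths $q_{x'}p_{x'}q_x$, one for each leaf $x$ with parent $x'$. These paths are induced, disjoint and pairwise non-adjacent. The only neighbour in $H$ of $q_{x'}$ or $p_{x'}$ is $p_x$, and the neighbours of $q_x$ in $H$ induce the star of the option. This accounts for the remaining triangles.

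Every control triangle loses an edge. If $x$ is not on a chosen path, that edge is $p_xq_x$. Otherwise it is an edge of the next switch on the path, or of the chosen option. By triangle-connectivity, a remaining prison would lie in $H-F$ or in one switch. But $H-F$ is prison-free, and each switch is complete multipartite apart from its watchers, which lie in no triangle.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $G'$ be a prison-free graph obtained from $G$ or $G^-$ by at most $k$ edits. Call a node $x$ \emph{live} if $p_xq_x\in E(G')$.
\begin{enumerate}
\item[(a)] Every root is live. The switch of a node that is not live is off.
\item[(b)] A live non-leaf node has a child whose switch is on, and that child is live.
\item[(c)] No edge of the option of a live leaf is in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a switch and put $I=\{y\}\cup A\cup R$. Each guard class has a vertex incident with no edit. These two guards form an edge seen by all of $I$, so $G'[I]$ is complete multipartite. Moreover,
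\begin{equation}\label{eq:guard}
\text{no vertex outside the five classes sees an edge of }G'[I],
\end{equation}
since it would form a prison with that edge and the two guards. Applied to unedited watchers, this shows that $A$ and $R$ are independent in $G'$. They lie in different classes of $G'[I]$, because $\sigma\kappa>k$. Hence $ar\in E(G')$, the switch is on if $yr\notin E(G')$, and it is off if $ya\notin E(G')$. In particular, all rigid edges are present, and (a) follows.

If $x$ is live, then by~\eqref{eq:guard} each control triangle of $x$ lacks one of its two other edges. The missing edge is not rigid, which gives (b) and (c).
\end{proof}

\begin{lemma}\label{lem:menu}
A menu instance can be transformed into an equivalent instance of \Del{} with $k=O(m^3g^2(T+\ell))$, in time polynomial in its size and $\ell$.
\end{lemma}

\begin{proof}
Let $\nu=O(mT)$ be the number of node switches, and put
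\[
\sigma=m(g+1)+1,\qquad \kappa=\sigma\nu+\ell+1,\qquad
k=m(g+1)\kappa+\sigma(\nu-mg)+\ell .
\]
Then $k<\sigma\kappa$. Enlarge each option, counting repetitions separately, by $\kappa$ private edges from its centre to new vertices of degree one. Build $G$ from the enlarged instance.

Given a menu solution, add the private edges of one chosen option per menu and apply Lemma~\ref{lem:complete}. This deletes at most $k$ edges.

Conversely, let $F$ solve $(G,k)$. By Lemma~\ref{lem:sound}, each tree has a path of live nodes from the root to a leaf, along which $g$ switches are on. These switches and the private edges of the $m$ leaves account for $m(g+1)\kappa$ deletions. A live node outside these paths would cause $\kappa$ more, at a child or at its own private edges, and this exceeds $k$. So the other $\nu-mg$ node switches are off, at a cost of $\sigma$ each. Thus $|F\cap E(H)|\le\ell$. This set contains an option from every menu, and $H-F$ is an induced subgraph of $G-F$.
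\end{proof}

\subsection{Compositionality of Prison-free Edge Deletion}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We compose formulas whose clauses have three distinct variables each. By repeating formulas and renaming variables, assume that there are $t^4$ formulas $\varphi_{z,i,w,j}$ on the same $n\ge3$ variables. Here $t=2^\lambda\ge2$, and the four indices range over $\{0,1\}^\lambda$. Put $\mu=\binom n3$. There are $8\mu$ possible clauses, and every assignment falsifies exactly $\mu$ of them.

\emph{The graph $H$.} For each $z$, take a $4$-clique $Q_z=\{a_z,b_z,c^*_z,d^*_z\}$ and a set $D_z$ of vertices $d_{z,i,\gamma}$, one for each index $i$ and each possible clause $\gamma$. Take a set $C$ of $t$ vertices $c_w$, and $t^2$ vertices $e_{w,j}$. Add the following edges.
\begin{itemize}
\item Join $a_z$ and $b_z$ to all of $C\cup D_z$.
\item Join every vertex of $C\cup\{c^*_z\}$ to every vertex of $D_z\cup\{d^*_z\}$.
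\item Join $c_w$ to every $e_{w,j}$.
\item Join $d_{z,i,\gamma}$ to $e_{w,j}$ if $\gamma$ is a clause of $\varphi_{z,i,w,j}$.
\end{itemize}
The vertices $a_z$, $b_z$ and $c_w$ are the \emph{owners} of types $a$, $b$ and $c$. Put
\[
\ell_0=2(8t-1)\mu+4(t-1),\qquad L=\ell_0+1,\qquad \ell=3L+\ell_0 .
\]
Give every owner $L$ new neighbours, its \emph{tokens}. Join the tokens of $a_z$ and $b_z$ also to $c_z^*$, and the tokens of $c_w$ also to every $d_z^*$.

\emph{The menus.} Each type has a list of \emph{bits}, and giving a bit a value \emph{excludes} certain vertices. Types $a$ and $b$ each have the following bits.
\begin{itemize}
\item The $\lambda$ bits of $i$. A value excludes the vertices $d_{z,i,\gamma}$ whose index $i$ disagrees with it.
\item The $n$ variables. A value excludes the vertices $d_{z,i,\gamma}$ whose clause it satisfies.
\item The $\lambda$ bits of $w$. A value excludes the vertices $c_w$ whose index disagrees with it.
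\end{itemize}
Type $c$ has the $\lambda$ bits of $j$, and a value excludes the vertices $e_{w,j}$ whose index $j$ disagrees with it.

There is one menu for each bit of each type. It has an option for each owner $v$ of that type and each value of the bit. This option consists of the edges from $v$ to its tokens and to its excluded neighbours, and it is an induced star. Thus $m=5\lambda+2n$ and $T=2t$.

Suppose that all menus of type $a$ choose options at $a_z$. Their values define indices $i,w$ and an assignment $\alpha$. Outside $Q_z$, the vertex $a_z$ keeps precisely the neighbour $c_w$ and the $\mu$ neighbours $d_{z,i,\gamma}$ with $\gamma$ falsified by $\alpha$. So the union of these options has $L+(8t-1)\mu+(t-1)$ edges. The same holds for type $b$. For type $c$, a single owner keeps one vertex $e_{w,j}$, and the union has $L+t-1$ edges. With one owner per type, the options therefore use exactly $\ell-(t-1)$ edges.

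\emph{Completeness.} Let $\alpha$ satisfy $\varphi_{z,i,w,j}$. Choose the options at $a_z,b_z,c_w$ given by $i,\alpha,w,j$, and also delete $a_{z'}b_{z'}$ for all $z'\ne z$. This uses $\ell$ edges.

Give colour $1$ to the $a$-, $b$- and $e$-vertices and the tokens of type $c$. Give colour $2$ to $C$ and the $c^*$-vertices, and colour $3$ to the rest. The only remaining monochromatic edge is $a_zb_z$. Hence every remaining $4$-clique lies in the complete multipartite set $B$ with classes
\[
\{a_z\},\quad \{b_z\},\quad \{c_w,c_z^*\},\quad
\{d_z^*\}\cup\{d_{z,i,\gamma}:\alpha\text{ falsifies }\gamma\}.
\]
Now $a_z$ and $b_z$ have no neighbours outside $B$. So an outside vertex that sees an edge of $B$ has neighbours in the last two classes, and has colour $1$. The outside vertices of colour $1$ with a neighbour in the third class are $e_{w,j}$ and $a_{z'},b_{z'}$ for $z'\neq z$. None has a neighbour in the fourth class; for $e_{w,j}$ this holds because $\alpha$ satisfies the formula. Thus $B$ is an island, and the graph is prison-free by Lemma~\ref{lem:island}(c).

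\emph{Soundness.} Let $F$ be a solution, and fix an option inside $F$ from each menu. Since $4L>\ell$, these options use one owner per type, so $F$ has at most $t-1$ other edges. Let $a_z$ be the owner of type $a$, and let $i,\alpha,w$ be defined by its options. For each $z'\ne z$, the clique $Q_{z'}$ and a token of $a_{z'}$ form a prison that avoids the chosen options. These $t-1$ prisons are disjoint, so they contain all the other edges of $F$. In particular, $Q_z$ survives.

Let $\alpha$ falsify $\gamma$, and put $d=d_{z,i,\gamma}$. In $H-F$, the vertex $d$ is adjacent to $a_z$ and $c_z^*$ but not to $d_z^*$, so it must be adjacent to $b_z$. Similarly $c_w$ is adjacent to $b_z$. Hence $\{a_z,b_z,c_w,d_z^*\}$ and $\{a_z,b_z,c_w,d\}$ are cliques of $H-F$.

Because of the first clique, $c_w$ must have lost its tokens, so it is the owner of type $c$. Let $e_{w,j}$ be the neighbour that it keeps. Because of the second clique, $e_{w,j}$ is not adjacent to $d$. So $\gamma$ is not a clause of $\varphi_{z,i,w,j}$. As this holds for every $\gamma$ falsified by $\alpha$, the formula is satisfiable.

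Finally, $\ell=O(tn^3)$, and Lemma~\ref{lem:menu} gives $k\le t\,(n+\log t)^{O(1)}$. This proves the bound on bits. The bound on vertices follows because an instance on $v$ vertices can be written with $O(v^2)$ bits, after capping its parameter at $\binom v2$.
\end{proof}

\subsection{Incompressibility of Prison-free Edge Editing}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Take $q$ instances of \textsc{Clique}. By adding universal vertices, assume that they have the same target $c\ge2$, at least one edge each, and at most $n$ vertices each, where $c\le n$. Their disjoint union $\Gamma$ has a $c$-clique if and only if one of them does.

Let $H$ be a star with leaf set $V(\Gamma)\times[c]$, and put $\ell=c$. Create a menu for each pair $i<j$ in $[c]$. For each ordered pair $(u,v)$ of adjacent vertices of $\Gamma$, it has an option consisting of the edges to $(u,i)$ and $(v,j)$. A solution must use exactly one leaf with each second coordinate. So one exists if and only if $\Gamma$ has a $c$-clique. Here $m=\binom c2$ and $T\le qn^2$.

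Put $\sigma=\kappa=2mg+\ell+1$ and $k=2mg\sigma+\ell<\sigma\kappa$, and output $(G^-,k)$. Turning a switch from off to on takes $2\sigma$ edits. So a menu solution gives an editing solution by Lemma~\ref{lem:complete}. Conversely, by Lemma~\ref{lem:sound}, an editing solution turns on at least $mg$ switches and deletes an option from each menu. The union of these options has at most $\ell$ edges, and is a menu solution because $H$ is a star. Since $k\le(n+\log q)^{O(1)}$, the theorem follows.
\end{proof}

\section{A kernel with the optimal exponent}\label{sec:kernel}

Let $(G,k)$ be an instance of \Del. Whenever $k=0$ we solve it directly. In this section, adjacency refers to $G$ unless another graph is named, and $\tO$ hides factors polylogarithmic in $k$.

\subsection{Finding a small modulator}

\begin{reductionRule}\label{rule:forced}
For an edge $\rho$, greedily compute a maximal family of prisons that contain $\rho$ and pairwise share no other edge. If it has more than $k$ members, delete $\rho$ and decrease $k$ by one.
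\end{reductionRule}

\begin{reductionRule}[cf.~\cite{BEW}]\label{rule:island}
If $G$ has an island $B$, delete all edges inside $B$.
\end{reductionRule}

\begin{lemma}
Both rules are safe and can be applied exhaustively in polynomial time.
\end{lemma}

\begin{proof}
In Rule~\ref{rule:forced}, every solution contains $\rho$. For Rule~\ref{rule:island}, let $X$ be a prison of any spanning subgraph of $G$. Since $G[X]$ is triangle-connected, either $X\subseteq B$ or $G[X]$ has no edge inside $B$. So the edges inside $B$ can be treated independently of all others. Neither keeping all of them nor deleting all of them leaves a prison inside $B$, so the rule is safe.

An island containing a $4$-clique $Q$ consists of the vertices that see an edge of $Q$. Hence islands can be found in polynomial time. Each application of a rule removes an edge.
\end{proof}

Assume that neither rule applies. For an edge $\rho$, let $Z_\rho$ be the set of vertices outside $\rho$ in the family computed by Rule~\ref{rule:forced}. Then $|Z_\rho|\le3k$, and \emph{every prison containing $\rho$ meets $Z_\rho$}.

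Compute a maximal family of edge-disjoint prisons, and reject if it has more than $k$ members. Let $P$ be its set of edges, $Z$ its set of vertices, and $\oZ=V(G)\setminus Z$. Then $|P|\le8k$, $|Z|\le5k$, and \emph{every prison contains an edge of $P$}.

A \emph{trial} is a pair $(F,D)$, where $F$ is a set of at most $k$ edges and $D$ is a set of at most $2k$ vertices containing their ends. A vertex or vertex set is \emph{untouched} if it avoids $D$.

\begin{lemma}\label{lem:rep}
Let $d$ be fixed. Given a family $\mathcal A$ of $d$-sets, we can compute in polynomial time a \emph{representative} subfamily of size $O(k^d)$ with the following property. For every $A\in\mathcal A$ and every set $D$ with $|D|\le2k$, some member $A'$ of the subfamily satisfies $A'\cap D\subseteq A$.
\end{lemma}

\begin{proof}
While more than $d!(2k+1)^d$ sets remain, the sunflower lemma~\cite{ER} finds $2k+2$ sets with the same pairwise intersection. Discard one of them, say $A$. For any $D$, one of the other $2k+1$ has a petal disjoint from $D$, so it satisfies $A'\cap D\subseteq A$. For fixed $D$ this relation is transitive.
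\end{proof}

\subsection{The structure outside the modulator}

A \emph{free block} is a maximal vertex set that spans no edge of $P$ and induces a complete multipartite graph with at least four classes. If $J$ is a free block and $J\setminus Z$ contains a triangle, then $J\setminus Z$ is the \emph{core} of $J$. Every $4$-clique with at most one vertex in $Z$ lies in a free block that has a core.

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item[(a)] A vertex outside a free block $J$ that sees an edge of $J$ is joined to $J$ by an edge of $P$. In particular, it lies in $Z$.
\item[(b)] If two free blocks have cores and share an edge, then their cores are equal.
\item[(c)] Let $uv$ be an edge. At most one core comes from free blocks that contain $u$ and an edge inside $N(uv)\setminus(Z\cup Z_{uv})$.
\item[(d)] There are $O(k^2)$ cores, and they can be listed in polynomial time.
\end{enumerate}
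\end{lemma}

\begin{proof}
(a) Otherwise $J$ together with the vertex spans no edge of $P$, so it is prison-free. Lemma~\ref{lem:attach}(b) then contradicts maximality.

(b) Let $J$ and $J'$ share the edge $\rho$. The core $K'$ of $J'$ has at least three classes, so some $y\in K'$ sees $\rho$. By (a), $y\in J$. Every vertex of $K'$ sees an edge of the triangle $\rho\cup\{y\}$, so $K'\subseteq J$. The other inclusion is symmetric.

(c) Let $J,J'$ be two such free blocks, with edges $xx'$ and $yy'$ inside the given set. The set $\{u,v,x,x',y\}$ avoids $Z_{uv}$, so it is not a prison. Hence $y$ is adjacent to $x$ or $x'$. Then $y\in J$ by (a), and (b) applies to the edge $uy$.

(d) To list the cores, greedily extend every $4$-clique with at most one vertex in $Z$. By (b), this finds them all. Fix one free block $J_K$ for each core $K$. By (b), these are pairwise edge-disjoint.

Since $J_K$ is not an island, some $v\notin J_K$ sees one of its edges. By (a), $uv\in P$ for some $u\in J_K$. Assign $K$ to the pair $(u,v)$. At most $8k$ of the cores assigned to $(u,v)$ have an edge in $J_K$ from $u$ to $Z\cup Z_{uv}$. Consider any other core assigned to it. The vertex $v$ has a neighbour $x\in J_K$ outside the class of $u$. Extend $ux$ to a clique $\{u,x,a,b\}$ in $J_K$. Then $x,a,b\notin Z\cup Z_{uv}$, so adding $v$ does not give a prison, and $v$ is adjacent to $a$ or $b$. By (c), there is at most one such core. In total there are at most $16k(8k+1)$ cores.
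\end{proof}

A prison created by deletions occupies five vertices that span at least nine edges of $G$. Call such a set $X$ a \emph{test set} if
\begin{enumerate}
\item[(i)] $\rho\subseteq X\subseteq Z\cup N(\rho)$ for an edge $\rho$ of $G[Z]$ with $|N(\rho)|\le50k$, or
\item[(ii)] $X\setminus Z$ contains a triangle and lies in a core with at most $60k$ vertices.
\end{enumerate}

\begin{lemma}\label{lem:tests}
Every edge $f$ lies in $O(k^3)$ test sets.
\end{lemma}

\begin{proof}
In (i), suppose $|\rho\setminus f|=j$. There are $O(k^j)$ choices for $\rho$, and then $O(k^{3-j})$ for the rest of $X$.

In (ii), once the core $K$ is known, each further vertex has $O(k)$ choices. By Lemma~\ref{lem:core}(b), $f$ determines $K$ if $f\subseteq\oZ$. It also does so if $|X\cap Z|\le1$, because $X$ then lies in a free block. Otherwise $X=\tau\cup\{u,v\}$, where $\tau\subseteq K$ is a triangle, $u,v\in Z$, and $u$ is adjacent to all of $\tau$. Any edge from $u$ to $\tau$ determines $K$.

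If $f$ has exactly one end in $\tau$, there are $O(k)$ choices for $(u,v)$ and then $O(k^2)$ for $\tau$. Finally, let $f=uv$. There are $O(k^3)$ choices in which $\tau$ meets $Z_f$. For the others, $\tau$ contains an edge inside $N(f)\setminus(Z\cup Z_f)$, so $(u,v)$ determines $K$ by Lemma~\ref{lem:core}(c).
\end{proof}

\subsection{Patches and marked vertices}

Call an edge $\rho$ \emph{heavy} if $|N(\rho)|>4k$. We build a \emph{patch} for
\begin{itemize}
\item every heavy edge of $P$;
\item every edge $\rho\notin P$ of $G[Z]$ with $|N(\rho)|>50k$;
\item every core with more than $60k$ vertices.
\end{itemize}
There are $O(k^2)$ patches. Those of the first two kinds are \emph{edge patches}, those of the first kind are also called \emph{$P$-patches}, and the rest are \emph{core patches}. The construction has five steps. It stops early if it declares the patch \emph{void}.

\paragraph{Step 1: the multipartite part.}
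For a core patch, let $U=K$ be the core. For the patch of an edge $\rho$, let $U$ consist of $\rho$, the set $N(\rho)$, and every vertex that is adjacent to an end of $\rho$ and to more than $2k$ vertices of $N(\rho)$. Take a maximal family of disjoint induced copies of $\overline{P_3}$ in $U\setminus Z$. If it has more than $2k$ members, the patch is void. Otherwise remove them from $U\setminus Z$ to obtain a complete multipartite set $K$.

\paragraph{Step 2: the base.}
Choose $6k+1$ disjoint cliques of $K$, called \emph{rounds}, one after another. Each round takes one unused vertex from each of four classes, or from every class that still has one if there are fewer than four such classes. Their union is the \emph{base}. It has at most $28k$ vertices.

The patch is \emph{wide} if all rounds have four vertices. In that case $K$ lies in a core. We replace $K$ by this core and add it to $U$. In all cases,
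\begin{equation}\label{eq:round}
\parbox{0.82\linewidth}{if $y\in K$ is outside the base, then every round has four vertices or meets the class of $y$.}
\end{equation}
In every trial, at least $4k+1$ rounds are untouched. Put $W=U\cup Z$ and $S=W\setminus K$. Then $Z\subseteq S$ and $|S|\le11k$.

\paragraph{Step 3: the exceptional vertices.}
For $z\in S$, let $C_z$ range over the classes of $K$ and the empty set. Call $z$ \emph{inner} if
\[
\Delta_z=(N(z)\cap K)\mathbin{\triangle}(K\setminus C_z)
\]
has size at most $2k$ for some choice of $C_z$. Otherwise call $z$ \emph{outer}, and put $\Delta_z=(N(z)\cap K)\setminus C_z$. In both cases choose $C_z$ to minimize $|\Delta_z|$. If $|\Delta_z|>2k$ for some outer $z$, the patch is void. For each outer $z$, \emph{select} $2k+1$ neighbours in $C_z$, or all of them if there are fewer.

\paragraph{Step 4: defects.}
This step applies only to $P$-patches. A \emph{defect} is a triangle with one vertex outside $W$ and two vertices in $U$, neither of them outer. We store a representative family of $O(k^3)$ defects, given by Lemma~\ref{lem:rep}.

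\paragraph{Step 5: marking.}
Mark the base, every $\Delta_z$, one vertex of every non-empty $C_z$, all selected neighbours, and all vertices of $K$ in stored defects. Then, in each class that has a marked vertex, mark $4k+1$ vertices, or the whole class if it is smaller. Let $M\subseteq K$ be the set of marked vertices, and put $T=S\cup M$. The \emph{stored graph} $\widehat G$ is $G[T]$ without the edges from each outer $z$ to its unselected neighbours in $C_z$.

\begin{lemma}\label{lem:size}
Consider a patch that is not void. If it is wide, then every $\Delta_z$ is empty. In all cases $M$ meets $O(k)$ classes of $K$. The set $T$, the stored graph and the stored defects have a description with $O(k^3)$ entries for a $P$-patch, and $O(k^2)$ entries for any other patch.
\end{lemma}

\begin{proof}
If the patch is not wide, every class meets the base. Suppose it is wide, and let $z\in S$. The set $K\cup\{z\}$ spans no edge of $P$. By Lemma~\ref{lem:attach}, either it is complete multipartite, or $z$ sees no edge of $K$. In the first case $z$ is inner. In the second it is outer, since an inner vertex sees an edge in every round that avoids $\Delta_z$. In both cases $\Delta_z=\emptyset$. By Lemma~\ref{lem:core}(a,b), no vertex of $\oZ\setminus K$ sees an edge of $K$, or an edge of $K\cup\{z\}$ with $z$ inner. So no defect meets $K$, and $M$ meets only the classes of the base and the classes $C_z$.

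For the description, list $G[S]$, the marked vertices with their classes, and the stored defects. For each $z\in S$, add its type, the name of $C_z$, the set $\Delta_z$ and the selected neighbours.
\end{proof}

Fix a trial $(F,D)$. The only \emph{root} of an edge patch is its edge. For a core patch, let $y_0$ be the first untouched base vertex in a fixed order; the roots are the triangles of the base that contain $y_0$. A root is \emph{active} if it lies in a $4$-clique of $G-F$.

\begin{definition}
A \emph{local island} of a non-void patch is a set $B_0\subseteq T$ such that:
\begin{enumerate}
\item[(L1)] $B_0$ contains every untouched vertex of $U\cap T$, and no outer vertex;
\item[(L2)] $(G-F)[B_0]$ is complete multipartite with at least four classes;
\item[(L3)] in $\widehat G-F$, no vertex of $T\setminus B_0$ has neighbours in two classes of $B_0$;
\item[(L4)] for a $P$-patch, $B_0\subseteq U$, and every stored defect with two vertices in $B_0$ has an edge in $F$.
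\end{enumerate}
A void patch has no local islands.
\end{definition}

\begin{lemma}\label{lem:necessary}
If an active root lies in an island $B$ of $G-F$, then its patch is not void, and $B\cap T$ is a local island containing the root.
\end{lemma}

\begin{proof}
We first show that $U\setminus D\subseteq B$. In a core patch, every vertex of $K$ sees an edge of the root, so this is immediate.

Consider the patch of an edge $\rho=uv$. The set $N(\rho)\setminus D$ lies in $B$ and has more than $2k$ vertices. Any other untouched vertex put into $U\setminus\rho$ in Step~1 sees an edge between $\rho$ and this set, so it lies in $B$. In particular, Step~1 does not declare the patch void. If the patch is wide, an untouched round lies in $B$, and hence so do all untouched vertices of the core. We also have $B\subseteq U$: a vertex of $B$ either sees $\rho$, or is in the class of one end of $\rho$ and is adjacent to the other end and to all of $N(\rho)\setminus D$.

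The classes of $B$ and of $K$ induce the same partition of $K\setminus D$. So every vertex of $S\cap B$ is inner, and every vertex of $S\setminus B$ has all its neighbours in $K\setminus D$ in one class. Thus Step~3 does not declare the patch void.

All conditions are now clear, except that $B\cap T$ has four classes. Suppose some class of $B$ avoids $T$. Then it contains a vertex $y\in K\setminus M$. Here we use $B\subseteq W$, which for a core patch follows from Lemma~\ref{lem:core}(a). The class of $y$ in $K$ has no marked vertex, since otherwise it would have an untouched one, lying in the same class of $B$. By~\eqref{eq:round}, an untouched round supplies four classes of $B\cap T$.
\end{proof}

\subsection{From local islands to solutions}

Given a local island $B_0$, define its \emph{extension} $(B,F^*)$ by
\[
B=B_0\cup(K\setminus M),\qquad
F^*=F\setminus\{pq: p\in B,\ q\in K\setminus M\}.
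\]
The edges of $F\setminus F^*$ are \emph{restored}.

\begin{lemma}\label{lem:extend}
In $G-F^*$, the set $B$ is complete multipartite, and no vertex of $W\setminus B$ sees an edge of $B$.
\end{lemma}

\begin{proof}
Let $y\in K\setminus M$ lie in the class $C$ of $K$. Suppose first that $C$ meets $M$. Then $C$ has at least $2k+1$ untouched marked vertices. By (L1) and (L2) they lie in one class of $B_0$, and we put $y$ into that class.

Let $p\in T$ be non-outer. Choose one of these untouched vertices, $y'$, taking it outside $\Delta_p$ if $p\in S$. Then $py\in E(G)$ if and only if $py'$ is an edge of $\widehat G-F$. If instead $p$ is outer and adjacent to $y$, then $C=C_p$, and $p$ has an untouched selected neighbour in $C$. It follows that $y$ has the required adjacency to $B_0$. It also follows that every neighbour of $y$ in $T\setminus B_0$ already has a neighbour in the class of $y$ in $\widehat G-F$.

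Suppose next that $C$ avoids $M$. Then the patch is wide by~\eqref{eq:round}. By Lemma~\ref{lem:size}, $y$ is adjacent to every inner vertex and to no outer vertex. So $C$ can be added as a new class. Every non-outer vertex of $T$ sees an edge of an untouched round, and so lies in $B_0$ by (L3). Hence $y$ has no neighbour in $T\setminus B_0$.

Unmarked vertices from different classes of $K$ are placed in different classes, because the corresponding untouched marked vertices are adjacent in $G-F$. So $B$ is complete multipartite.

Finally, $W\setminus B=T\setminus B_0$, and it only remains to consider the edges of $G[T]$ omitted from $\widehat G$. If such an edge joins an outer $z$ to $B_0\cap C_z$, then $z$ has an untouched selected neighbour in the same class of $B_0$. The second claim now follows from (L3).
\end{proof}

The next lemma deals with the vertices outside $W$. It is the reason why only $O(k)$ patches need to store defects.

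\begin{lemma}\label{lem:closed}
Suppose that $F$ contains an edge of every prison of $G$. Let $B_0$ be a local island containing an active root. If the patch is a $P$-patch, or if $(G-F)[B_0]$ has no heavy edge of $P$, then $B$ is an island of $G-F^*$.
\end{lemma}

\begin{proof}
In this proof, edges and classes of $B$ refer to $G-F^*$. Suppose that some $e\notin W$ sees an edge $pq$ of $B$ in $G-F^*$. Note that $e\notin Z$.

In a $P$-patch, $\{p,q,e\}$ is a defect. So some stored defect $\tau$ satisfies $\tau\cap D\subseteq\{p,q,e\}$. Its two vertices in $U$ lie in $T$, and each is untouched or equal to $p$ or $q$. Thus both lie in $B_0$. An edge of $\tau$ in $F$ would be an edge of $pqe$, and hence restored. This is impossible, since $\tau$ avoids $K\setminus M$. So (L4) fails, a contradiction.

Now consider any other patch. Every edge of $P$ inside $B$ has both ends in $B_0$, so $B$ has no heavy edge of $P$. We claim:
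\begin{equation}\label{eq:meets}
\parbox{0.82\linewidth}{if $y\in B\cap K$ is outside the base, then every edge of $B$ that belongs to $P$ has an end in the class of $y$.}
\end{equation}
Indeed, let an edge of $B$ avoid that class. By~\eqref{eq:round}, each of the at least $4k+1$ untouched rounds has a vertex that sees this edge, so the edge is heavy.

Choose an untouched $y\in K$ outside the base. For the patch of an edge $\rho$, choose it in $N(\rho)$; there are more than $50k-11k-28k-2k=9k$ candidates. Let $Y$ be the class of $y$ in $B$, and put $B^\circ=B\setminus(Y\cap Z)$. Then $B^\circ$ contains the root, has at least four classes, and by~\eqref{eq:meets} has no edge of $P$.

Suppose that $e$ is adjacent in $G$ to both ends of an edge of $B^\circ$. No $4$-clique of $B^\circ$ forms a prison of $G$ with $e$, since that prison would avoid $P$. By Lemma~\ref{lem:attach}(a), the non-neighbours of $e$ in $B^\circ$ lie in one class. In a core patch, $e$ then sees an edge of the root, so $e\in K$. In the patch of $\rho$, either $e\in N(\rho)$, or $e$ is adjacent to one end of $\rho$ and to all the candidates for $y$. In each case $e\in W$, a contradiction.

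So $pq$ is not an edge of $B^\circ$, and we may assume $p\in Y\cap Z$ and $q\in B^\circ$. Choose $a,b\in B_0$ from two further classes. As $qa$ and $qb$ are edges of $B^\circ$, the vertex $e$ is adjacent to neither $a$ nor $b$ in $G$. Hence $\{p,q,a,b,e\}$ is a prison of $G$, and its $4$-clique contains an edge of $P$. If $q\in K\setminus M$, then~\eqref{eq:meets} makes $q$ an end of this edge, although $q\notin Z$. So $q\in B_0$, and no edge of the prison is restored. The prison therefore has no edge in $F$, contrary to the hypothesis.
\end{proof}

\begin{definition}
A trial $(F,D)$ is \emph{consistent} if:
\begin{enumerate}
\item[(C1)] $F$ contains an edge of every prison of $G$;
\item[(C2)] no test set is a prison of $G-F$;
\item[(C3)] every active root lies in a local island of its patch.
\end{enumerate}
\end{definition}

By Lemmas~\ref{lem:island}(a) and~\ref{lem:necessary}, a trial is consistent whenever $F$ is a solution. We now prove a converse.

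\begin{lemma}\label{lem:minimal}
If $(F,D)$ is consistent, then $F$ contains a solution.
\end{lemma}

\begin{proof}
Keep $D$ fixed, so that the roots are fixed, and assume that $F$ is inclusion-minimal subject to consistency. We show that $G-F$ is prison-free.

\emph{Step 1: whenever Lemma~\ref{lem:closed} applies, $F^*=F$.}
It suffices to show that $(F^*,D)$ is consistent. The restored edges lie in the island $B$ of $G-F^*$. By Lemma~\ref{lem:island}(c), every prison of $G-F^*$ is therefore a prison of $G-F$. This gives (C1) and (C2).

For (C3), consider a root of any patch that lies in a $4$-clique $Q$ of $G-F^*$. If $Q$ shares an edge with $B$, then $Q\subseteq B$, and Lemma~\ref{lem:necessary} provides a local island for $(F^*,D)$. Otherwise the root is already active for $F$, and it lies in a local island $B_1$ for $(F,D)$. By Lemma~\ref{lem:island}(b), $(G-F)[B_1]$ shares no edge with $B$. So no triangle of $G-F^*$ contains both a restored edge and an edge of $(G-F)[B_1]$. But a failure of (L2), (L3) or (L4) after the restoration would give such a triangle. Hence $B_1$ remains a local island.

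\emph{Step 2: every active root lies in an island of $G-F$.}
Take a local island $B_0$ containing the root. If Lemma~\ref{lem:closed} applies, we are done by Step~1. In particular, the claim holds for $P$-patches. Otherwise $(G-F)[B_0]$ has a heavy edge of $P$. By (L2), this edge is the active root of a $P$-patch, so it lies in an island. That island contains $B_0$ by Lemma~\ref{lem:island}(b).

\emph{Step 3.}
Suppose that $X=Q\cup\{w\}$ is a prison of $G-F$ with $4$-clique $Q$. By (C1), $G[X]$ misses at most one edge. By (C2), $X$ is not a test set. No edge of $Q$ lies in an island of $G-F$, so Step~2 gives
\begin{equation}\label{eq:light}
|N(\rho)|\le50k\quad\text{for every edge }\rho\subseteq Q\cap Z .
\end{equation}

Assume that $X\setminus Z$ contains no triangle of $G$. If $w\in Z$, let $\rho$ be any edge inside $Q\cap Z$. If $w\notin Z$, take three neighbours of $w$ in $Q$. At least two of them lie in $Z$, and we let $\rho$ join two such vertices. In both cases $X\subseteq Z\cup N(\rho)$. By~\eqref{eq:light}, $X$ is a test set, a contradiction.

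So $X\setminus Z$ contains a triangle. It extends to a $4$-clique of $G[X]$, so it lies in a core $K$, and $X\setminus Z\subseteq K$ by Lemma~\ref{lem:core}(a). As $X$ is not a test set, $|K|>60k$.

We next find a $4$-clique $Q'$ of $G-F$ that shares an edge with $Q$ and has at least three vertices in $K$. If $|Q\cap Z|\le1$, take $Q'=Q$. Otherwise $Q=\{u,v,x,y\}$ with $u,v\in Z$, and we may assume that $u$ is adjacent to all of the triangle $xyw$. Then $K\cup\{u\}$ is complete multipartite by Lemma~\ref{lem:core}(b). By~\eqref{eq:light}, there is an untouched $w'\in K\setminus N(uv)$. It has at least two neighbours among $u,x,y$, so by (C1) it has at least three in $Q$. These are $x$, $y$ and one of $u,v$, and together with $w'$ they form $Q'$.

The set $K\cup Q'$ is complete multipartite in $G$. By~\eqref{eq:round}, we can exchange each non-base vertex of $Q'\cap K$ in turn for an untouched base vertex, always keeping a $4$-clique of $G-F$. At most one more exchange brings in $y_0$. The final clique contains an active root of the patch of $K$, so it lies in an island. Consecutive cliques share an edge, so $Q$ lies in the same island, a contradiction.
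\end{proof}

\subsection{Verifying consistency}

\begin{lemma}\label{lem:verify}
In polynomial time we can compute a table of $O(k^4\log k)$ bits that is accepted by a fixed nondeterministic random-access machine, running in time $\tO(k^4)$, if and only if $(G,k)$ is a yes-instance.
\end{lemma}

\begin{proof}
The table has $O(k^4)$ entries, listed below. We rename the vertices that occur in it, so each entry takes $O(\log k)$ bits. The machine guesses a set $F$ of at most $k$ pairs of these vertices and a set $D$ of at most $2k$ of them containing the ends. Pairs that are not edges have no effect, so a guess defines a trial. The machine accepts only consistent trials, and is therefore sound by Lemma~\ref{lem:minimal}.

For a yes-instance, the machine can guess the restriction of a solution and its set of ends to the named vertices, since no check reads anything else. We bound the time of such a run, and stop all longer runs by a clock.

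\emph{Checking (C1).} For each $\rho\in P$, store a representative family of the triples $X\setminus\rho$, where $X$ is a prison containing $\rho$. If some prison $X\supseteq\rho$ has no edge in $F$, then a stored prison $X'\supseteq\rho$ with $X'\cap D\subseteq X$ has none either. So it suffices to scan these $O(k^4)$ prisons.

\emph{Checking (C2).} Store the adjacency matrices of the $O(k^2)$ sets $Z\cup N(\rho)$ and $Z\cup K$ that occur in the definition of test sets. Each has $O(k)$ vertices. For each of the $O(k^4)$ edges $f$ in these matrices, store the number $n_f$ of test sets containing $f$. For each such $f\in F$, the machine guesses $n_f$ distinct test sets containing $f$, in sorted order and with pointers to their matrices. It verifies that each is a test set and is not a prison of $G-F$. A test set with no edge in $F$ cannot be a prison, so this checks (C2). The time is $\tO(k^4)$ by Lemma~\ref{lem:tests}.

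\emph{Checking (C3).} Store the descriptions from Lemma~\ref{lem:size}, recording also membership in $U$ and in the base. For the patch of an edge $\rho$, store a representative family of the edges inside $N(\rho)$. As for (C1), scanning it decides in time $\tO(k^2)$ whether $\rho$ is active. For a core patch, store the graph induced by $Z$ and the base. By~\eqref{eq:round}, an active root extends to a $4$-clique of $G-F$ inside this set, so its activity can be decided in time $\tO(k)$.

To verify a local island, split $T$ into $O(k)$ groups. Each vertex of $S\cup(D\cap M)$ is a group, and so is the set of untouched marked vertices of each class of $K$. By (L1) and (L2), a group of the latter kind must lie in one class of $B_0$. So $B_0$ and its classes can be guessed by labelling the groups. The numbers of edges of $\widehat G-F$ between all pairs of groups can be computed in time $\tO(k^2)$ from $G[S]$, the data for each $z\in S$, the stored number of marked vertices in each class, and $(F,D)$. Conditions (L1)--(L3) are read off from the labels and these numbers. Condition (L4) takes time $\tO(k^3)$ in each of the $O(k)$ $P$-patches. Hence all edge patches take time $\tO(k^4)$ together.

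For a core patch, the machine guesses and verifies a list of local islands. For each of the $O(k^2)$ roots, it either names a listed island containing the root or checks that the root is inactive. Suppose $F$ comes from a solution. Each island needed contains an edge from $y_0$ to the base, and islands are edge-disjoint. So $O(k)$ islands suffice, and the patch takes time $\tO(k^3)$. Moreover, the free blocks $J_K$ in the proof of Lemma~\ref{lem:core}(d) are edge-disjoint, so all but $k$ of them lose no edge. For these cores a single island contains all roots, and the time is $\tO(k^2)$. The total is $\tO(k^4)$.
\end{proof}

\subsection{Encoding the verification as a small graph}

It remains to return to \Del. As in~\cite{TPX}, we save vertices by identifying vertices of different gadgets. To do this for an arbitrary formula, we combine routing networks with Behrend's spheres~\cite{Beh}, used in the manner of Ruzsa and Szemer\'edi~\cite{RS}; see also~\cite{DvM}.

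\begin{lemma}\label{lem:encode}
A $3$-CNF formula of size $N$ can be transformed in polynomial time into an equivalent instance of \Del{} with $O(N\log N)$ edges and $\sqrt N\cdot2^{O(\log^{2/3}N)}$ vertices.
\end{lemma}

\begin{proof}
The standard reductions~\cite{GJS} give an equivalent instance of \textsc{Vertex Cover} on a graph of bounded degree with $O(N)$ vertices. Give its vertices distinct \emph{addresses} in $\{0,1\}^d$, where $d\ge2$ and $2^d=O(N)$. Orient its edges and split them into $O(1)$ matchings.

\emph{Routing.} A Bene\v{s} network~\cite{Ben} writes any permutation of $\{0,1\}^d$, in polynomial time, as a product of $2d-1$ permutations, each of which changes only one prescribed bit position. For each matching, apply this to a permutation that sends tails to heads. Subdivide each edge $2d$ times, and give the new vertices the successive addresses on its route. This raises the vertex cover number by exactly $d$ per edge. Call the resulting instance $(\Gamma,k')$.

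The original vertices form one \emph{layer}, and each matching contributes $2d$ further layers. Addresses within a layer are distinct, and a vertex has at most one neighbour in any layer. The graph of adjacent layers consists of cycles of length $2d+1$ through one common layer. It is triangle-free and has a proper colouring $\chi$ with colours $0,1,2$. For each pair of adjacent layers, there is at most one \emph{special} position in which the addresses of adjacent vertices can differ. Each layer is involved in at most two special positions.

\emph{Projections.} Put $q=\lceil d^{1/3}\rceil$ and $\Lambda=\{1,\dots,2^q\}^q$. Some sphere centred at the origin meets $\Lambda$ in a set $\Sigma$ of at least $2^{q^2-3q}$ points. Cut addresses into $O(q)$ \emph{segments} of at most $2q^2-3q$ bits, and encode the value of a segment injectively as a pair $(x,s)\in\Lambda\times\Sigma$. For $c\in\{0,\dots,6\}$, let $\pi_c(v)$ list the vectors $x+cs$ over all segments of the address of $v$. Each vector has at most $2^{q^2+3q}$ values, so $\pi_c$ has at most $2^{d/2+O(q^2)}$ values.

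The vectors $x+cs$ for two distinct values of $c$ determine $(x,s)$. We need one more fact. Let $c<c'<c''$, and suppose that
\begin{equation}\label{eq:sphere}
x_1+cs_1=x_3+cs_3,\qquad x_1+c's_1=x_2+c's_2,\qquad x_2+c''s_2=x_3+c''s_3 .
\end{equation}
Then $(c'-c)s_1+(c''-c')s_2=(c''-c)s_3$. As $s_1,s_2,s_3$ lie on a sphere, they are equal, and so the three pairs $(x_i,s_i)$ are equal.

\emph{The output graph.} Its vertices are tuples, and equal tuples are the same vertex. For $v\in V(\Gamma)$ in layer $L$ and $j\in\{0,1\}$, put
\[
v^j=\bigl(L,\ j,\ \pi_{2\chi(L)+j}(v),\ \text{the segments of $v$ containing a special position of $L$}\bigr),
\]
and add the edge $v^0v^1$. For each edge $vw$ of $\Gamma$, taken in one direction, with $v$ in layer $L$ and $w$ in layer $L'$, add the four edges $v^jw^{j'}$. Also join the \emph{extra} vertex $(L,L',\pi_6(v))$ to $v^0$ and $v^1$. The size bounds follow.

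The edge $v^0v^1$ determines $v$. Every other edge determines the edge $vw$ of $\Gamma$ for which it was added. For $v^jw^{j'}$, the segment containing the special position of the two layers is recorded at both ends, and the other segments are common to $v$ and $w$ and are recovered from two projections. An edge at the extra vertex determines $v$ and $L'$, and hence $w$.

Call the set of vertices $v^j$ with given $(L,j)$ a \emph{part}. Parts are independent. An extra vertex has neighbours only in the two parts of one layer, so it lies in no $4$-clique, and each edge of $\Gamma$ gives an induced prison.

Since the graph of layers is triangle-free, every $4$-clique has the form $\{v^0,v^1,w^0,w^1\}$ with $v,w$ in adjacent layers. Its edge $v^1w^0$ was added for some edge $\tilde v\tilde w$ of $\Gamma$, with $\tilde v$ in the layer of $v$. On the segment containing the special position, $\tilde v$ agrees with $v$ and $\tilde w$ with $w$, because that segment is recorded. On every other segment the same follows from~\eqref{eq:sphere}, applied to the triangles $v^0v^1w^0$ and $v^1w^0w^1$. So $vw$ is an edge of $\Gamma$.

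Deleting $v^0v^1$ for all $v$ in a vertex cover therefore destroys every $4$-clique. Conversely, a solution deletes an edge from the prison of every edge of $\Gamma$. Replace each deleted edge $v^0v^1$ by $v$, and each other deleted edge by an end of the edge of $\Gamma$ that it determines. This gives a vertex cover that is no larger. So the output with parameter $k'$ is equivalent to $(\Gamma,k')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The table of Lemma~\ref{lem:verify} is the compression. Pad it to length at least $k^4$. Every language accepted by a nondeterministic random-access machine in time $n\log^{O(1)}n$ has a polynomial-time reduction to $3$-SAT with output size $n\log^{O(1)}n$~\cite{GS,Sch}. This gives an equivalent formula of size $\tO(k^4)$, and Lemma~\ref{lem:encode} turns it into the kernel.
\end{proof}

\section{Conclusions}\label{sec:conc}

Unless \collapse, the optimal kernel exponent of \Del{} is $4$ when size is measured in bits or edges, and $2$ when it is measured in vertices. Together with the result of~\cite{BEW} on completion, Theorem~\ref{thm:edit} shows that deletion is the only one of the three prison-free edge modification problems with a polynomial kernel.

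Two questions remain. Our vertex bound is $k^2\cdot2^{O(\log^{2/3}k)}$, and it would be interesting to make the second factor polylogarithmic. Also, our kernel, like that of~\cite{TPX}, builds a new graph and may increase the parameter. We do not know whether size $k^{4+o(1)}$ can be reached by a kernel that outputs a subgraph of the input with parameter at most $k$.

\begin{thebibliography}{99}\small

\bibitem{Beh} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32:331--332, 1946.

\bibitem{BEW} S. Bel Houari-Durand, E. Eiben, and M. Wahlstr\"om. Polynomial kernel and incompressibility for prison-free edge deletion and completion. In \emph{STACS 2025}. arXiv:2501.15952.

\bibitem{Ben} V. E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem{BJK} H. L. Bodlaender, B. M. P. Jansen, and S. Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J. Discrete Math.} 28(1):277--305, 2014.

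\bibitem{Cai} L. Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. \emph{Inform. Process. Lett.} 58(4):171--176, 1996.

\bibitem{CC} L. Cai and Y. Cai. Incompressibility of $H$-free edge modification problems. \emph{Algorithmica} 71(3):731--757, 2015.

\bibitem{DM} H. Dell and D. Marx. Kernelization of packing problems. In \emph{SODA 2012}, 68--81.

\bibitem{DvM} H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61(4):23, 2014.

\bibitem{ER} P. Erd\H{o}s and R. Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35:85--90, 1960.

\bibitem{GJS} M. R. Garey, D. S. Johnson, and L. Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1(3):237--267, 1976.

\bibitem{GS} Y. Gurevich and S. Shelah. Nearly linear time. In \emph{Logic at Botik '89}, LNCS 363, 108--118, 1989.

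\bibitem{KW} S. Kratsch and M. Wahlstr\"om. Two edge modification problems without polynomial kernels. \emph{Discrete Optim.} 10(3):193--199, 2013.

\bibitem{MS} D. Marx and R. B. Sandeep. Incompressibility of $H$-free edge modification problems: Towards a dichotomy. \emph{J. Comput. Syst. Sci.} 125:25--58, 2022.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, vol.~II, 939--945, 1978.

\bibitem{Sch} C. P. Schnorr. Satisfiability is quasilinear complete in NQL. \emph{J. ACM} 25(1):136--145, 1978.

\bibitem{TPX} K. Tian, H. Pan, and M. Xiao. A kernelization meta-theorem for $H$-free edge modification. arXiv:2612.50795, December 2026.

\end{thebibliography}
\end{document}
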